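# When does Arveson's extension theorem hold without a unit?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatzinikolaou, Kakariadis, Kim and Paraskevas characterise embeddings of selfadjoint operator spaces by conditions imposed at all matrix levels. We determine what these conditions force. A positively generated subspace of a commutative or finite-dimensional C\*-algebra is embedded if and only if it has a matrix norm-defining approximate order unit. In the commutative case, and in a class of noncommutative cases, we compute the best constant in the extension theorem. For arbitrary selfadjoint subspaces of $M_n$ we describe all embedded subspaces and show that one matrix level suffices. We also characterise the automatic embedding property for all selfadjoint operator spaces.

## 1. Introduction

Throughout, $E$ is a nonzero closed selfadjoint subspace of a C\*-algebra $A$, with the inherited matrix norms and cones. Completely positive (cp) maps are selfadjoint by definition. We write ccp for completely contractive cp, and ucp for unital cp. A map and its amplifications are denoted by the same symbol.

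A completely isometric complete order embedding $E\to F$ is an *embedding* if the induced map $E^\#\to F^\#$ of Werner's unitisations [W1] is completely isometric [KKM]. For $x\in M_m(E)_{sa}$ put
$$\nu(x)=\|x_+\|,\qquad d(x)=\operatorname{dist}(-x,M_m(E)_+)=\inf\{\|z\|:z\in M_m(E)_{sa},\ z\ge x\}.$$
Thus $x\le1$ means $\nu(x)\le1$. Always $\nu\le d$, with equality if $E$ is a C\*-algebra. Consider the condition
$$d(x)=\nu(x)\quad\text{for all }x\in M_m(E)_{sa}.\tag{$G_m$}$$
Padding with zeros and compressing shows that $(G_m)$ implies $(G_k)$ for $k\le m$.

### Known results

The main theorem of [CKKP], which builds on Werner [W2], Ng [N], Russell [R2] and Dessi–Kakariadis–Paraskevas [DKP], is the following.

**Theorem A** ([CKKP]). *For a completely isometric complete order embedding $\theta:E\to F$, the following are equivalent:*

- *$\theta$ is an embedding;*
- *for every $m$, contractive positive functionals on $M_m(E)$ have contractive positive extensions to $M_m(F)$;*
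- *ccp maps from $E$ into every $M_m$, or into every $B(K)$, have ccp extensions to $F$;*
- *$\theta$ preserves $d$ at every matrix level.*

So $E\subseteq A$ is an embedding exactly when $(G_m)$ holds for all $m$. To describe what is known about which spaces satisfy this, we recall four definitions.

- $E$ is *approximately positively generated* if $E_+-E_+$ is dense in $E_{sa}$.
- $E$ is *completely approximately 1-generated* if, for all $m$, every selfadjoint contraction in $M_m(E)$ is a limit of differences of positive contractions in $M_m(E)$.
- An increasing net $(e_\lambda)$ in $E_+$ is a *matrix norm-defining approximate order unit* [CS2] if, for all $m$ and $x\in M_m(E)$,
$$\|x\|=\inf\Big\{t>0:\begin{pmatrix}t1_m\otimes e_\lambda&x\\x^*&t1_m\otimes e_\lambda\end{pmatrix}\ge0\text{ for some }\lambda\Big\}.$$
- $E$ has the *automatic embedding property* (AEP) if every completely isometric complete order embedding of $E$ is an embedding.

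Theorem C of [CKKP] says that complete approximate 1-generation implies the AEP. Theorem D decides when $E\subseteq A$ is an embedding if $\dim E=1$. Theorem B(i) says that if $E$ is approximately positively generated and $C^*(E)$ is unital, then completely bounded cp maps on $E$ have cp extensions. It gives no bound on their norms.

### New results

Let $\operatorname{ext}(E)\in[1,\infty]$ be the best constant $c$ such that every ccp map $E\to B(K)$ has a cp extension to $A$ of norm at most $c$. Embeddings correspond to $\operatorname{ext}(E)=1$. Put
$$\operatorname{uni}(E)=\sup_{m}\ \sup_{x\in M_m(E)_{sa},\,x\le1}\ \inf\{\|z\|:z\in E_{sa},\ x\le1_m\otimes z\},$$
$$\operatorname{dir}(E)=\sup_k\ \sup_{x_1,\dots,x_k\in E_{sa},\,x_i\le1}\ \inf\{\|z\|:z\in E_{sa},\ z\ge x_1,\dots,x_k\}.$$
The second constant involves no matrices.

**Theorem 1.** *Let $E\subseteq A$ be approximately positively generated. Assume one of the following:*

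- *(a) $A$ is commutative;*
- *(b) $A$ is finite-dimensional;*
- *(c) $A$ is unital and $E=a^*Sa$, where $S\subseteq A$ is a unital operator system and $a\in C^*(S)$ is invertible.*

*Then the following are equivalent.*

1. *$E\subseteq A$ is an embedding.*
2. *$E$ has a matrix norm-defining approximate order unit.*
3. *$E$ is completely approximately 1-generated.*
4. *$E$ has the AEP.*

*Moreover, whether or not these conditions hold, $\operatorname{ext}(E)=\operatorname{uni}(E)=\operatorname{dir}(E)$ in case (a), and $\operatorname{ext}(E)=\operatorname{uni}(E)$ in case (c).*

In these cases Theorem 1 adds intrinsic structural conditions to Theorem A and proves the converse of Theorem C. In cases (a) and (c) it also gives the sharp constant in Theorem B(i).

In matrix algebras we need no assumption on the cone. Below, a matrix $P\in M_n$ acts on $\mathbb C^m\otimes\mathbb C^n$ as $1_m\otimes P$.

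**Theorem 2.** *Let $E\subseteq M_n$ be any selfadjoint subspace, $n\ge2$. Let $E_0=\operatorname{span}E_+$, and let $R$ be the projection onto the common kernel of $E_+$. The following are equivalent.*

1. *$E\subseteq M_n$ is an embedding.*
2. *$(G_N)$ holds for the single level $N=n^{11}$.*
3. *There is a projection $P\in M_n$ with $PR=0$ such that, with $Q=P+R$:*
   - *(α) $P$ and all words $Px_1Rx_2R\cdots Rx_jP$, with $j\ge1$ and $x_i\in E$, belong to $PE_0P$;*
   - *(β) if $x\in M_n(E)_{sa}$ and $QxQ\le1$, then $x\le1$;*
   - *(γ) if $x\in M_{2n}(E)_{sa}$ and $RxR\le1$, then $\|xR\|\le1$.*

By (2.1) below, the extension criteria of Theorem A then also need only be checked at level $N$.

Our third result replaces the sufficient condition of Theorem C by a necessary and sufficient one, for all spaces. Let $C^*_{\rm env}(E)$ be the C\*-envelope of [CS1].

**Theorem 3.** *For every selfadjoint operator space $E$, the following are equivalent.*

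1. *$E$ has the AEP.*
2. *Every completely isometric cp map on $E$ is an embedding.*
3. *Every representation of $C^*_{\rm env}(E)$ that is completely isometric on $E$ is faithful.*

*Moreover, every $E$ is a subspace of codimension two, and the range of a ccp projection, in a space with the AEP.*

For approximately positively generated spaces, the equivalence in Theorem 3 can also be deduced from the ordered Shilov boundary of Blecher–Kirkpatrick–Neal–Werner [BKNW, Theorem 2.3]. Here the cones are arbitrary.

Restrictions on $A$ in Theorems 1 and 2 are necessary. Section 6 shows that Theorem 1 fails in $C([\frac12,1],M_2)$, and that no level independent of $n$ works in Theorem 2. We have not optimised the exponent 11.

## 2. Preliminaries

Every $E$ has an embedding $\iota$ into some $B(K)$, obtained from a unital complete order embedding of $E^\#$ [CS1, CKKP]. By Theorem A, $d=\nu\circ\iota$. Every ccp map $\phi$ satisfies $\nu\circ\phi\le d$. Each vector in $\mathbb C^m\otimes K$ lies in $\mathbb C^m\otimes K_0$ with $\dim K_0\le m$. Compressing $\iota$ therefore gives, for $x\in M_m(E)_{sa}$,
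$$d(x)=\sup\{\nu(\phi(x)):\phi:E\to M_m\text{ ccp}\}=\sup\{f(x):f\in M_m(E)^*,\ f\ge0,\ \|f\|\le1\}.\tag{2.1}$$

A ucp map on a unital operator system $S$ is *maximal* if it is a direct summand of each of its ucp dilations. We use these standard facts [DM, A1, A2, DK].

- A ucp map is maximal if and only if it has a unique ucp extension to $C^*(S)$ and this extension is a representation. This holds in every C\*-cover of $S$.
- Every ucp map has a maximal dilation, and direct sums of maximal maps are maximal.
- The *boundary representations*, that is, the irreducible representations of $C^*(S)$ that are maximal on $S$, completely norm $S$.

The first lemma is a form of Russell's extension theorem for matrix gauges [R1, R2]. We include the short proof.

**Lemma 2.1.** *$\operatorname{ext}(E)$ is the least $c$ such that $d\le c\nu$ at all levels. In particular, it is unchanged when $A$ is replaced by a C\*-subalgebra containing $E$, and $\operatorname{ext}(E)\le\operatorname{uni}(E)$.*

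*Proof.* If $\iota$ has a cp extension of norm at most $c$, then $d=\nu\circ\iota\le c\nu$.

Conversely, suppose $d\le c\nu$ and let $\phi$ be ccp. Adjoin a new unit to $A$. Suppose $x\le w\otimes1$, with $x\in M_m(E)_{sa}$ and $w\in(M_m)_{sa}$. Then $w\ge0$, and $y=(w+\varepsilon)^{-1/2}x(w+\varepsilon)^{-1/2}\le1$ for $\varepsilon>0$. So $\nu(\phi(y))\le d(y)\le c$, and hence $\phi(x)/c\le w\otimes 1$. Thus $x+\lambda1\mapsto\phi(x)/c+\lambda1$ is ucp on $E+\mathbb C1$, and Arveson's extension theorem applies. ∎

The next lemma extends a whole map while paying only for one of its vector functionals.

**Lemma 2.2.** *Let $c=\operatorname{ext}(E)<\infty$, let $\phi:E\to B(K)$ be ccp, let $\xi\in K$, and put $f=\langle\phi(\cdot)\xi,\xi\rangle\in E^*$. For each $\varepsilon>0$ there is a cp extension $\Pi:A\to B(K)$ of $\phi$ with*
$$\|\langle\Pi(\cdot)\xi,\xi\rangle\|_{A^*}\le c\|f\|+\varepsilon.$$

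*Proof.* We may assume $\|\xi\|=1$. Let $p$ project onto $\mathbb C\xi$, and put $T=p+t(1-p)$ with $t>0$. The cp map $T\phi(\cdot)T$ has cb-norm at most $\|f\|+2t+t^2$. Extend it to a cp map $\Psi$ of norm at most $c(\|f\|+2t+t^2)$. Since $T\xi=\xi$, the map $\Pi=T^{-1}\Psi(\cdot)T^{-1}$ works for small $t$. ∎

**Lemma 2.3.** *For the conditions of Theorem 1, and any $E$,*
$$\operatorname{uni}(E)=1\ \Rightarrow\ (2)\ \Rightarrow\ (3)\ \Rightarrow\ (4)\ \Rightarrow\ (1).$$

*Proof.* Suppose $\operatorname{uni}(E)=1$, and let $\Lambda=\{e\in E_+:\|e\|<1\}$. If $x\in M_m(E)_{sa}$ and $\|x\|<1$, then considering $x\oplus(-x)\oplus0$ gives $e\in\Lambda$ with $\pm x\le1_m\otimes e$. Taking $x=e_1\oplus e_2$ shows that $\Lambda$ is directed. Taking $x=\left(\begin{smallmatrix}0&y\\y^*&0\end{smallmatrix}\right)$ shows that the infimum in the norm formula for $y$ is at most $\|y\|$. The reverse inequality holds because $\Lambda$ consists of contractions. This proves (2).

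Under (2), the norm formula gives $\|e_\lambda\|\le1$. If $x=x^*$ and $\|x\|<1$, it also gives $\pm x\le e$ for some $e=1_m\otimes e_\lambda$. Then $x=\frac{e+x}2-\frac{e-x}2$, which proves (3). The implication (3)⇒(4) is [CKKP, Theorem C], and (4)⇒(1) is trivial. ∎

To prove Theorem 1 it remains to establish the formulas for $\operatorname{ext}(E)$ in cases (a) and (c), and to show that (1) implies $\operatorname{uni}(E)=1$ in case (b).

## 3. The best extension constant

### Case (c)

We may assume $A=C^*(S)$ and $c=\operatorname{ext}(E)<\infty$. We show that $\operatorname{uni}(E)\le c$.

First, if a unital representation $\pi$ of $A$ is maximal on $S$, then $\pi$ is the only cp extension of $\pi|_E$. Indeed, if $\Pi$ is such an extension, then
$$b\mapsto\pi(a^*)^{-1}\Pi(a^*ba)\pi(a)^{-1}$$
is a ucp extension of $\pi|_S$. It therefore equals $\pi$, so $\Pi=\pi$.

Let $x\in M_m(E)_{sa}$ with $x\le1$, and let $F$ be a positive functional on $M_m(E)$. Extend the positive functional $s\mapsto F(a^*sa)$ from $M_m(S)$ to $M_m(A)$, apply the GNS construction, and take a maximal dilation. This gives a representation $\pi$ of $A$ on a space $K$, maximal on $S$, and a vector $\eta\in\mathbb C^m\otimes K$ with $F(a^*sa)=\langle\pi(s)\eta,\eta\rangle$. With $\zeta=(1_m\otimes\pi(a)^{-1})\eta$ we get $F=\langle\pi(\cdot)\zeta,\zeta\rangle$ on $M_m(E)$.

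Put $f(z)=F(1_m\otimes z)$ for $z\in E$. Apply Lemma 2.2 to the direct sum of $m$ copies of $\pi|_E$ and the vector $\zeta$. By the uniqueness just proved, $\|\zeta\|^2\le c\|f\|$. Hence $F(x)\le c\|f\|$.

Now consider the convex set
$$\{1_m\otimes z-p:\ z\in E_{sa},\ \|z\|\le c,\ p\in M_m(E)_+\}.$$
A continuous real functional $F$ that is bounded above on this set is positive, and its supremum is $c\|f\|$. By Hahn–Banach, $x$ lies in the closure of the set. Since $a^*a\in E$ is positive and invertible, a small error is dominated by a small multiple of $1_m\otimes a^*a$. So $\operatorname{uni}(E)\le c$. ∎

### Case (a)

Let $A=C_0(X)$. Now $E$ may have no order unit, so we use an approximate substitute for maximal dilations. The idea of maximising the norm of a dilated vector comes from [DM, A1].

**Lemma 3.1.** *Let $E\subseteq C_0(X)$ be approximately positively generated, with $c=\operatorname{ext}(E)<\infty$. For positive $f_1,\dots,f_k\in E^*$ and $x_1,\dots,x_k\in E_{sa}$,*
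$$\sum_i f_i(x_i)\le c\,\Big\|\sum_i f_i\Big\|\,\max_i\nu(x_i).$$

*Proof.* By continuity we may assume $x_i\in E_+-E_+$. Then there is $e\in E_+$ with $|x_i|\le e$ for all $i$. Let $s_i=x_i/e$ on $\{e>0\}$ and $s_i=0$ elsewhere.

Representations of $A$ will be nondegenerate and extended to bounded Borel functions. On the space of a representation $\pi$ we use the semi-inner product $\langle\xi,\eta\rangle_e=\langle\pi(e)\xi,\eta\rangle$. By commutativity, $\|\pi(w)\xi\|_e\le\|w\|_\infty\|\xi\|_e$.

A *lift* of $\pi$ is a pair $(\rho,V)$, where $\rho$ is a representation and $V$ is a bounded operator with $V^*\rho(x)V=\pi(x)$ for $x\in E$. We do not require $V$ to be a contraction. Lifts can be composed. Since $e$ and $es_i$ belong to $E$, the operator $V$ preserves $\langle\cdot,\cdot\rangle_e$, and
$$\langle\rho(s_i)V\xi,V\eta\rangle_e=\langle\pi(s_i)\xi,\eta\rangle_e.$$
Taking $\eta=\pi(s_i)\xi$ gives
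$$\|\rho(s_i)V\xi-V\pi(s_i)\xi\|_e^2=\|\rho(s_i)V\xi\|_e^2-\|\pi(s_i)\xi\|_e^2.\tag{3.1}$$

For a bounded Borel function $w$ put
$$\delta_w(\pi,\xi)=\sup\{\|\rho(w)V\xi-V\pi(w)\xi\|_e:(\rho,V)\text{ a lift of }\pi\}.$$
This is a seminorm in $w$, bounded by $2\|w\|_\infty\|\xi\|_e$. For every lift $(\rho,V)$,
$$\delta_w(\rho,V\xi)\le2\delta_w(\pi,\xi).\tag{3.2}$$
To see this, take a lift $(\tau,W)$ of $\rho$ and compare both $\tau(w)WV\xi$ and $W\rho(w)V\xi$ with $WV\pi(w)\xi$.

Call $w$ *good* if, for all $\pi$, $\xi$ and $\varepsilon>0$, some lift $(\rho,V)$ of $\pi$ has $\delta_w(\rho,V\xi)\le\varepsilon$. By (3.2) and the seminorm bound, the good functions form a uniformly closed linear space containing $1$.

Each $s_i$ is good. Indeed, $\|\rho(s_i)V\xi\|_e^2\le\|\xi\|_e^2$ for all lifts. Choose a lift for which the left side is within $\varepsilon^2$ of its supremum, and apply (3.1) to any further lift.

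A product of good functions $v,w$ is good. After passing to a lift, assume $\delta_w(\pi,\xi)\le\varepsilon$. Choose a lift $(\rho,V)$ with $\delta_v(\rho,V\pi(w)\xi)\le\varepsilon$. For any lift $(\tau,W)$ of $\rho$, consecutive terms of
$$\tau(vw)WV\xi,\quad\tau(v)WV\pi(w)\xi,\quad W\rho(v)V\pi(w)\xi,\quad W\rho(vw)V\xi$$
differ in $\|\cdot\|_e$ by at most $\|v\|_\infty\varepsilon$, $\varepsilon$ and $\|v\|_\infty\varepsilon$. So $\delta_{vw}(\rho,V\xi)\le(2\|v\|_\infty+1)\varepsilon$.

By polynomial approximation, $G=\max_i s_i$ is good. Note that $g=eG=\max_i x_i$ belongs to $A$.

Since $c<\infty$, each $f_i$ extends positively to $A$. So $f_i=\langle\pi_i(\cdot)\xi_i,\xi_i\rangle$ on $E$ for some representation $\pi_i$. Passing to a lift preserves this, so we may assume $\delta_G(\pi_i,\xi_i)\le\varepsilon$. Put $\pi=\bigoplus\pi_i$, $\xi=\bigoplus\xi_i$ and $f=\sum f_i$. A lift of $\pi$ restricts to a lift of each $\pi_i$, so $\delta_G(\pi,\xi)\le k\varepsilon$.

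Lemma 2.2 gives a cp extension $\Pi$ of $\pi|_E$ such that $\omega=\langle\Pi(\cdot)\xi,\xi\rangle$ has norm at most $c\|f\|+\varepsilon$. Its Stinespring representation $\Pi=V^*\rho(\cdot)V$ is a lift of $\pi$. Hence
$$|\omega(g)-\langle\pi(g)\xi,\xi\rangle|=|\langle\rho(G)V\xi-V\pi(G)\xi,V\xi\rangle_e|\le k\varepsilon f(e)^{1/2}.$$
Therefore
$$\sum_i f_i(x_i)\le\langle\pi(g)\xi,\xi\rangle\le(c\|f\|+\varepsilon)\,\nu(g)+k\varepsilon f(e)^{1/2}.$$
Since $\nu(g)=\max_i\nu(x_i)$, letting $\varepsilon\to0$ finishes the proof. ∎

**Proof that $\operatorname{dir}(E)\le\operatorname{ext}(E)$.** This step is the classical duality argument for directed ordered Banach spaces, due to Asimow and K.-F. Ng. Assume $c=\operatorname{ext}(E)<\infty$. If $\max_i\nu(x_i)\le r$, then Lemma 3.1 and Hahn–Banach show that $(x_1,\dots,x_k)$ lies in the closure of
$$\{(z-p_1,\dots,z-p_k):z\in E_{sa},\ \|z\|\le cr,\ p_i\in E_+\}.$$
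So if $x_i\le1$ for all $i$, we have $x_i\le z_0+x_i'$ with $z_0,x_i'\in E_{sa}$, $\|z_0\|\le c$ and $\|x_i'\|\le\varepsilon/2$. Repeat this with the $x_i'$, halving the error at each step. We obtain $z_j\in E_{sa}$ with $\|z_j\|\le c\varepsilon2^{-j}$ for $j\ge1$. Then $z=\sum_{j\ge0}z_j$ dominates every $x_i$, and $\|z\|\le c(1+\varepsilon)$. ∎

**Proof that $\operatorname{uni}(E)\le\operatorname{dir}(E)$.** By scaling, it suffices to consider $x\in M_m(E)_{sa}$ with $\nu(x)<1$. The set $\{v^*xv:v\in\mathbb C^m,\ \|v\|=1\}$ is compact, spans a finite-dimensional subspace of $E_{sa}$, and lies in the open set $\{\nu<1\}$. Covering it by finitely many small cubes in that subspace shows that it lies in the convex hull of finitely many $x_i\in E_{sa}$ with $x_i\le1$.

If $z\in E_{sa}$ dominates these $x_i$, then $v^*x(t)v\le z(t)$ for all unit vectors $v$ and all $t\in X$. That is, $x\le1_m\otimes z$. ∎

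Together with Lemma 2.1, this proves case (a).

## 4. Subspaces of matrix algebras

The key step is the following rigidity lemma. If the lower bounds of $u$ can be increased to lower bounds of bounded norm, at enough matrix levels, then $u$ has a greatest lower bound.

**Lemma 4.1.** *Let $S\subseteq B(H)$ be a unital operator system with $\dim H<\infty$, and let $u\in B(H)_{sa}$. Put*
$$L_m=\{a\in M_m(S)_{sa}:a\le1_m\otimes u\}.$$
*Suppose there is $C$ such that, for $m\le(\dim H)^2$, every element of $L_m$ is dominated by an element of $L_m$ of norm at most $C$.*

*Then there are $a_0\in L_1$ and a subspace $H_0\subseteq\ker(u-a_0)$ reducing $S$, such that restriction to $H_0$ is a complete order embedding of $S$. In particular, $a_0$ is the greatest element of $L_1$.*

*Proof.* Adding a scalar, we may assume that $u$ is positive and invertible. Let $\pi:C^*(S)\to B(K)$ be the direct sum of the inequivalent boundary representations, each with multiplicity equal to its dimension. Then:

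- $\pi|_S$ is a maximal complete order embedding;
- $m=\dim K\le(\dim H)^2$;
- every positive functional on $B=\pi(C^*(S))$ is a vector functional.

Define
$$U=\{\Pi(u):\ \Pi:B(H)\to B(K)\text{ is ucp and }\Pi|_S=\pi|_S\}.$$
This is a nonempty compact convex set of positive invertible matrices.

*Step 1: duality.* For a positive functional $f$ on $M_m(S)$ put $h(f)=\sup_{L_m}f$. By hypothesis the supremum may be taken over a fixed compact set. So it is attained, and $h$ is continuous. Moreover,
$$h(f)=\min\{F(1_m\otimes u):F\text{ a positive extension of }f\text{ to }M_m(B(H))\}.$$
Indeed, the positive extensions of $f$ are the real linear functionals dominated by the sublinear functional $q(y)=\inf\{f(a):a\in M_m(S)_{sa},\ a\ge y\}$. By Hahn–Banach, one of them agrees with $q$ at $-1_m\otimes u$.

For $\zeta=(\zeta_1,\dots,\zeta_m)\in K^m$ put $f_\zeta=\langle\pi(\cdot)\zeta,\zeta\rangle$ on $M_m(S)$, and $b_\zeta=\sum_i\zeta_i\zeta_i^*$. Suppose that the $\zeta_i$ form a basis of $K$. By the Arveson–Choi correspondence, $\Pi\mapsto\langle\Pi(\cdot)\zeta,\zeta\rangle$ is then a bijection from the cp extensions of $\pi|_S$ onto the positive extensions of $f_\zeta$. Thus
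$$h(f_\zeta)=\min_{w\in U}\operatorname{tr}(b_\zeta w).\tag{4.1}$$

*Step 2: if $w\in U$ minimises $\operatorname{tr}(b\,\cdot)$ on $U$ for some positive invertible $b$, then $\operatorname{sp}(w)\subseteq\operatorname{sp}(u)$.* Write $b=b_\zeta$ for a basis $\zeta$. Write $w=\Pi(u)$, where $\Pi(y)=V^*(y\otimes1_r)V$ extends $\pi|_S$ and $V:K\to H\otimes\mathbb C^r$ is an isometry. By maximality,
$$(s\otimes1_r)V=V\pi(s)\qquad(s\in S).\tag{4.2}$$
Choose $a=(a_{ij})\in L_m$ with $f_\zeta(a)=h(f_\zeta)$. By (4.1), the positive operator $(1_m\otimes u-a)\otimes1_r$ has expectation zero at the vector $(V\zeta_i)_i$, and so annihilates it. Hence
$$(u\otimes1_r)V\zeta_i=\sum_j(a_{ij}\otimes1_r)V\zeta_j=V\sum_j\pi(a_{ij})\zeta_j.$$
Since the $\zeta_i$ span $K$, the subspace $VK$ reduces $u\otimes1_r$. This proves Step 2.

*Step 3: $U$ has a least element.* For $b\ge0$ let $w(b)$ be the point of $U$ nearest to $-b$ in the Hilbert–Schmidt norm. It depends continuously on $b$, and
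$$\operatorname{tr}\big((w(b)+b)(w-w(b))\big)\ge0\qquad(w\in U).\tag{4.3}$$
The matrix $w(b)+b$ is positive and invertible, so Step 2 gives $\operatorname{sp}(w(b))\subseteq\operatorname{sp}(u)$. The continuous function $b\mapsto\|w(b)\|_2$ therefore takes finitely many values on a connected set, and is constant.

Since $w_0=w(0)$ is the unique element of $U$ of least norm, $w(b)=w_0$ for all $b\ge0$. Replace $b$ by $tb$ in (4.3) and let $t\to\infty$. We get $\operatorname{tr}(b(w-w_0))\ge0$ for all $b\ge0$. So $w_0\le w$ for all $w\in U$.

The set $U$ is invariant under conjugation by the unitaries of the commutant $B'$. Hence so is its least element, and $w_0\in B$.

*Step 4: conclusion.* By (4.1) and continuity of $h$, we have $h(f_\zeta)=\operatorname{tr}(b_\zeta w_0)$ for every $\zeta\in K^m$. Taking $\zeta=(\xi,0,\dots,0)$ gives
$$\langle w_0\xi,\xi\rangle\le\sup_{a\in L_1}\langle\pi(a)\xi,\xi\rangle.$$
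The reverse inequality holds because $a\le u$ implies $\pi(a)\le w_0$. Thus
$$\omega(w_0)=\sup_{a\in L_1}\omega(\pi(a))\quad\text{for every positive functional }\omega\text{ on }B.\tag{4.4}$$

A selfadjoint functional on $B$ vanishing on $\pi(S)$ is a difference of two positive functionals that agree on $\pi(S)$. By (4.4) it vanishes at $w_0$. So $w_0=\pi(a_0)$ for some $a_0\in S_{sa}$.

Every state $f$ of $S$ has the form $\omega\circ\pi$, so $f(a_0)=\sup_{L_1}f$. Applying this to the vector states of $H$ gives $a_0\le u$.

Finally, take $\Pi$ and $V=(V_1,\dots,V_r)$ as in Step 2 with $\Pi(u)=w_0$. Then $\Pi(u-a_0)=0$, so $(u-a_0)V_j=0$ for all $j$. Put $H_0=\sum_jV_jK$. By (4.2) this subspace reduces $S$. The complete order embedding $\pi(s)=\sum_jV_j^*sV_j$ is restriction to $H_0$ followed by a cp map. So restriction to $H_0$ is a complete order embedding. If $a\in L_1$, then $a\le a_0$ on $H_0$, and hence $a\le a_0$. ∎

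Now let $E\subseteq M_n$, and let $E_0$ and $R$ be as in Theorem 2. Put $H=(1-R)\mathbb C^n$, so that $E_0\subseteq B(H)$. By polarisation, $M_m(E)_+\subseteq M_m(E_0)$. By compactness, $(G_m)$ says that every $x\le1$ in $M_m(E)_{sa}$ is dominated by a selfadjoint contraction in $M_m(E)$.

Let $\mathcal X_k=\{x\in M_k(E)_{sa}:\nu(RxR)<1\}$. Write $x\in\mathcal X_k$ in blocks with respect to $H\oplus R\mathbb C^n$, and define the Schur complement
$$u_x=1-x_{11}-x_{12}(1-x_{22})^{-1}x_{21}\in B(\mathbb C^k\otimes H).$$
For selfadjoint $a\in M_m(M_k(E_0))$,
$$1_m\otimes x+a\le1\iff a\le1_m\otimes u_x.\tag{4.5}$$

**Lemma 4.2.** *Suppose $E_+\neq\{0\}$ and $(G_{k^3n^2})$ holds. For $x\in\mathcal X_k$, the set $\{a\in M_k(E_0)_{sa}:a\le u_x\}$ has a greatest element $a_x$. Moreover, compression to*
$$\mathcal N(x)=\{\xi\in H:(u_x-a_x)(\mathbb C^k\otimes\xi)=0\}$$
*is a complete order embedding of $E_0$.*

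*Proof.* Let $m\le(kn)^2$, and let $a\le1_m\otimes u_x$ be selfadjoint in $M_m(M_k(E_0))$. By (4.5) and $(G_{mk})$, there is a contraction $z\ge1_m\otimes x+a$ in $M_{mk}(E)$. Then $a'=z-1_m\otimes x$ has entries in $E_0$, because $a'-a\ge0$. Also $a\le a'\le1_m\otimes u_x$ and $\|a'\|\le1+\|x\|$.

Choose $e\in E_+$ invertible on $H$. We have just verified the hypothesis of Lemma 4.1 for
$$S=M_k(e^{-1/2}E_0e^{-1/2}),\qquad u=e^{-1/2}u_xe^{-1/2}.$$
Conjugating the greatest element given by that lemma by $e^{1/2}$ yields $a_x$. Since $S\supseteq M_k\otimes1$, the reducing subspace in the lemma has the form $\mathbb C^k\otimes H'$. Then $e^{-1/2}H'\subseteq\mathcal N(x)$. Compression of $E_0$ to $e^{-1/2}H'$ is a complete order embedding, and hence so is compression to $\mathcal N(x)$. ∎

**Proof of Theorem 1 in case (b).** Represent $A$ faithfully in $M_n$. Here $E=E_0$. Assume (1) and apply Lemma 4.2 with $k=1$ and $x=0$. We obtain $z\in E_{sa}$ with $z\le1$, and a projection $P$ with $zP=P$, such that compression by $P$ is a complete order embedding of $E$.

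If $y\in M_m(E)_{sa}$ and $y\le1$, then $PyP\le P(1_m\otimes z)P$, so $y\le1_m\otimes z$. Taking $y=0$ gives $0\le z\le1$. Thus $\operatorname{uni}(E)=1$. ∎

This completes the proof of Theorem 1. The last argument used only $(G_{n^2})$, and shows that $E$ is a unital operator system with unit $z$.

### Proof of Theorem 2

Conditions (β) and (γ) pass from any level to lower levels, by padding with zeros. They also pass from the stated levels to all levels. Indeed, one vector in $\mathbb C^m\otimes\mathbb C^n$ lies in $W\otimes\mathbb C^n$ with $\dim W\le n$, and two vectors lie in such a space with $\dim W\le2n$. Compression to $W$ preserves the hypotheses of (β) and (γ). Their conclusions are tested on one vector and on two vectors, respectively.

**(1)⇒(2)** is part of Theorem A.

**(2)⇒(3).** If $E_+=\{0\}$, then $R=1$ and $d$ is the norm. Take $P=0$. Then (α) and (β) are trivial, and (γ) is $(G_{2n})$.

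Assume $E_+\ne\{0\}$. Lemma 4.2 applies for all $k\le n^3$. Within this range $a_{x\oplus y}=a_x\oplus a_y$. To see this, note that $u_{x\oplus y}=u_x\oplus u_y$. So $a_{x\oplus y}\ge a_x\oplus a_y$, while the diagonal blocks of $a_{x\oplus y}$ are at most $a_x$ and $a_y$. A positive matrix with zero diagonal blocks is zero. It follows that $\mathcal N(x\oplus y)=\mathcal N(x)\cap\mathcal N(y)$.

Put $\ell=n^2$, and let $P$ project onto $\bigcap_{x\in\mathcal X_\ell}\mathcal N(x)$. By dimension, this is the intersection of at most $n$ of these subspaces. It therefore equals $\mathcal N(y)$ for some $y\in\mathcal X_k$ with $k\le n^3$. So compression by $P$ is a complete order embedding of $E_0$, and
$$Pu_xP=Pa_xP\in M_\ell(PE_0P)\qquad(x\in\mathcal X_\ell).\tag{4.6}$$

*Proof of (α).* For $x\in M_\ell(E)_{sa}$ and small real $t$,
$$Pu_{tx}P=P-\sum_{j\ge1}t^jPx(Rx)^{j-1}P.$$
By (4.6), every coefficient lies in $M_\ell(PE_0P)$. This is a polynomial identity modulo a subspace, so it extends from selfadjoint $x$ to all $x\in M_\ell(E)$. For $j\le\ell-1$ take $x=\sum_{i=1}^je_{i,i+1}\otimes x_i$, where the $e_{i,i+1}$ are matrix units. The $(1,j+1)$ entry gives (α) for words of length $j\le n^2-1$.

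If $R=0$, longer words vanish. Otherwise, the unital algebra generated by $RER$ on $R\mathbb C^n$ has dimension at most $(n-1)^2$. It is therefore spanned by products of at most $(n-1)^2-1$ elements of $RER$. So every word in (α) is a linear combination of words of length at most $(n-1)^2+1\le n^2-1$.

*Proof of (β).* Let $x\in M_\ell(E)_{sa}$ with $\nu(QxQ)<1$. Then $x\in\mathcal X_\ell$, and $Pu_xP\ge0$ because it is a Schur complement of $Q-QxQ$. By (4.6), $Pa_xP\ge0$. Hence $0\le a_x\le u_x$, and $x\le1$ by (4.5). Scaling gives (β) at level $\ell\ge n$.

*Proof of (γ).* Let $x\in\mathcal X_\ell$. Since $x+a_x\le1$, there is a contraction $z\ge x+a_x$ in $M_\ell(E)$. Then $z-x\in M_\ell(E_0)$ and $a_x\le z-x\le u_x$, so $z=x+a_x$. Since $a_xR=0$, we get $\|xR\|=\|zR\|\le1$. Scaling gives (γ) at level $\ell\ge2n$.

**(3)⇒(1).** Let $x\in M_m(E)_{sa}$ with $\nu(x)<1$. It suffices to find a contraction $z\ge x$ in $M_m(E)$. With respect to $P+R$, write
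$$QxQ=\begin{pmatrix}s&b\\b^*&y\end{pmatrix}.$$
By (γ) and scaling, $\|xR\|<1$. Hence $\|y\|<1$ and $b^*b\le1-y^2$, so
$$b(1-y^2)^{-1}b^*\le P.\tag{4.7}$$

The Schur complement $g=P-s-b(1-y)^{-1}b^*$ is positive. By (α) and the Neumann series, $g=PaP$ for some $a\in M_m(E_0)_{sa}$. Since $QaQ=g\ge0$, applying (β) to $-ta$ for all $t>0$ shows that $a\ge0$.

Put $z=x+a\ge x$. The Schur complement of $Q-QzQ$ is $0$. That of $Q+QzQ$ is
$$2P-b\big((1-y)^{-1}+(1+y)^{-1}\big)b^*=2\big(P-b(1-y^2)^{-1}b^*\big),$$
which is positive by (4.7). So $\pm QzQ\le1$, and (β) gives $\|z\|\le1$. ∎

## 5. The automatic embedding property

We prove Theorem 3. After composing with an embedding of the target space, we need only consider maps into $B(H)$. A completely isometric cp map $\theta:E\to B(H)$ is an embedding if and only if $\nu\circ\theta=d$ at all levels. Indeed, this identity shows that $\theta(x)\le0$ implies $x\le0$, so Theorem A applies.

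Let $\iota:E\to C^*_{\rm env}(E)$ be the canonical embedding. By [CS1, Theorem 2.25], $C^*_{\rm env}(E)$ is the C\*-algebra generated by $E$ in $C^*_{\rm env}(E^\#)$. Moreover, for every embedding $\theta$ there is a \*-homomorphism $C^*(\theta(E))\to C^*_{\rm env}(E)$ sending $\theta(x)$ to $\iota(x)$.

**(1)⇒(2).** If $\theta$ is a completely isometric cp map, then $\theta\oplus\frac12\iota$ is a completely isometric complete order embedding. So $d=\max(\nu\circ\theta,\frac12d)$, which forces $d=\nu\circ\theta$.

**(2)⇒(3).** If a representation $\pi$ is completely isometric on $\iota(E)$, then $\pi\circ\iota$ is an embedding. The universal property gives a left inverse of $\pi$.

**(3)⇒(1).** Let $\theta:E\to B(H)$ be a completely isometric cp map. Put
$$\Theta=\theta\oplus(-\theta)\oplus0,\qquad T=\Theta(E)+\mathbb C1\subseteq B(H)\oplus B(H)\oplus\mathbb C.$$
We first observe:

(∗) *Every selfadjoint complete contraction $\psi:E\to B(K)$ defines a ucp map $\Theta(x)+\lambda1\mapsto\psi(x)+\lambda1$ on $T$.*

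Indeed, suppose $w\otimes1+\Theta(x)\ge0$, with $w\in(M_m)_{sa}$ and $x\in M_m(E)_{sa}$. Then $w\ge0$ and $\pm\theta(x)\le w\otimes1$. So $\|(w+\varepsilon)^{-1/2}x(w+\varepsilon)^{-1/2}\|\le1$ for all $\varepsilon>0$, and hence $w\otimes1+\psi(x)\ge0$.

Let $\sigma$ be a boundary representation for $T$. The kernels of the three coordinate maps on $C^*(T)$ intersect in zero, and $\ker\sigma$ is prime. So $\sigma$ factors through one coordinate. Therefore, for a suitable sign, $\phi_\sigma=\pm\sigma\circ\Theta$ is the composition of $\theta$ with a possibly zero \*-homomorphism. In particular, $\phi_\sigma$ is ccp and $\nu\circ\phi_\sigma\le\nu\circ\theta$.

If $\psi$ is a ccp dilation of $\phi_\sigma$, then by (∗) the map $\pm\psi$ defines a ucp dilation of $\sigma|_T$. Hence $\phi_\sigma$ is a direct summand of $\psi$. Thus the unital extension of $\phi_\sigma$ to $E^\#$ is maximal, and $\phi_\sigma=\pi_\sigma\circ\iota$ for a representation $\pi_\sigma$ of $C^*_{\rm env}(E)$.

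The boundary representations completely norm $T$, so $\bigoplus_\sigma\pi_\sigma$ is completely isometric on $\iota(E)$. By (3) it is faithful. Consequently
$$d=\nu\circ\iota=\sup_\sigma\nu\circ\phi_\sigma\le\nu\circ\theta\le d,$$
and $\theta$ is an embedding.

**The last assertion.** Consider all triples $(\phi,b_1,b_2)$, where $\phi:E\to M_k$ is ccp for some $k$, and $b_1,b_2\in M_k$ are positive contractions. Let $(j,p_1,p_2)$ be their direct sum, and put
$$F=j(E)+\mathbb Cp_1+\mathbb Cp_2.$$
By (2.1), $j$ is an embedding. Compression to the summands with $b_1=b_2=0$ gives a ccp projection $F\to j(E)$ with kernel $\mathbb Cp_1+\mathbb Cp_2$. The ccp maps $F\to M_k$ correspond exactly to the triples.

Let $\theta:F\to B(H)$ be a completely isometric cp map, and let $\psi=(\phi,b_1,b_2)$ be a triple. By (2.1), it suffices to prove $\nu\circ\psi\le\nu\circ\theta$.

Let $U_t$ be the rotation of $\mathbb C^k\oplus\mathbb C^k$ by an angle $t\in(0,\pi/2)$. Consider the triple
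$$\psi_t=\big(\phi\oplus0,\ b_1\oplus1,\ U_t(b_2\oplus1)U_t^*\big).$$
By (∗) for $F$ and Arveson's extension theorem, $\psi_t=\Psi_+\circ\theta-\Psi_-\circ\theta$, where $\Psi_\pm$ are cp maps on $B(H)$ with $\Psi_+(1)+\Psi_-(1)\le1$. Since $0\le\theta(p_i)\le1$,
$$\psi_t(p_i)\le\Psi_+(1)\le1-\Psi_-(1).$$
So $\Psi_-(1)$ annihilates the fixed vectors of $\psi_t(p_1)$ and of $\psi_t(p_2)$. These include $0\oplus\mathbb C^k$ and $U_t(0\oplus\mathbb C^k)$, which together span the space. Thus $\Psi_-=0$ and $\nu\circ\psi_t\le\nu\circ\theta$. As $t\to0$, the maps $\psi_t$ converge pointwise to a map having $\psi$ as a direct summand. Hence $\nu\circ\psi\le\nu\circ\theta$. ∎

## 6. Examples and sharpness

**Example 6.1 (exact constants).** Let
$$E_k=\{(t_1,\dots,t_k,\ t_1+\dots+t_k):t_i\in\mathbb C\}\subseteq\mathbb C^{k+1}.$$
Every selfadjoint $x\le1$ in $E_k$ is dominated by $(1,\dots,1,k)$. This element is also the least upper bound in $E_k$ of the $k$ contractions for which $(t_i)$ is a standard basis vector. So Theorem 1 gives $\operatorname{ext}(E_k)=\operatorname{dir}(E_k)=k$. We note three consequences.

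- $E_2$ satisfies $(G_1)$, as one sees by replacing $t_1,t_2$ by their positive parts. So the scalar criterion $\operatorname{dir}(E)=1$ is strictly stronger than the first level of Theorem A.
- The $c_0$-sum of the $E_k$ is approximately positively generated and has $\operatorname{ext}=\infty$. Taking a direct sum of ccp maps whose extension norms tend to infinity gives a ccp map with no cp extension. So unitality cannot be dropped from [CKKP, Theorem B(i)].
- The construction in Theorem 3, applied to $E_2$, gives a four-dimensional positively generated space with the AEP. It is not completely approximately 1-generated, since that property passes to ranges of ccp projections. So the converse of [CKKP, Theorem C] fails in general.

**Example 6.2 (Theorem 1 fails for matrix-valued functions).** Let $y=\operatorname{diag}(1,4)$ and $u_t=t^{-1}1+ty$ for $t>0$. Define
$$\theta:M_2\to C([\tfrac12,1],M_2),\qquad\theta(a)(t)=u_t^{-1/2}au_t^{-1/2},$$
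and put $E=\theta(M_2)$. Then $\theta$ is a complete order isomorphism onto $E$. The space $E$ is positively generated, and $C^*(E)$ is unital.

*The inclusion is an embedding.* Let $a\in M_m(M_2)_{sa}$ with $\theta(a)\le1$. This means $a\le u_t$ for $t\in[\frac12,1]$. The function $u_t$ decreases on $(0,\frac12]$ and increases on $[1,\infty)$, so $a\le u_t$ for all $t>0$. Hence $1-s^2a+s^4y\ge0$ for all real $s$.

By the matrix Fejér–Riesz theorem on the line [RR], this polynomial equals $G(s)^*G(s)$ for some matrix polynomial $G(s)=G_0+sG_1+s^2G_2$. Comparing coefficients gives $G_0^*G_0=1$, $G_2^*G_2=y$ and
$$b:=-(G_0^*G_2+G_2^*G_0)=a+G_1^*G_1\ge a.$$
Also
$$u_t\mp b=(t^{-1/2}G_0\pm t^{1/2}G_2)^*(t^{-1/2}G_0\pm t^{1/2}G_2)\ge0.$$
So $\theta(b)$ is a contraction dominating $\theta(a)$, and $(G_m)$ holds.

*Condition (2) of Theorem 1 fails.* The same factorisation shows that $\|\theta(G+G^*)\|\le1$ whenever $G^*G=y$. Taking $G=\operatorname{diag}(1,2)$ and $G=\frac15\left(\begin{smallmatrix}4&-6\\3&8\end{smallmatrix}\right)$ gives
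$$a_1=\begin{pmatrix}2&0\\0&4\end{pmatrix},\qquad a_2=\frac15\begin{pmatrix}8&-3\\-3&16\end{pmatrix}.$$
Condition (2) and compactness would give $a\ge a_1,a_2$ with $\theta(a)\le1$. The inequalities $a\le u_1$ and $a\le u_{1/2}$ bound the diagonal entries of $a$ by $2$ and $4$. This forces $a=a_1$. But $\det(a_1-a_2)=-\frac1{25}$, so $a_1\not\ge a_2$.

**Example 6.3 (the level in Theorem 2 must grow with $n$).** Let $n=2^r$ with $r\ge1$. Let $\gamma_1,\dots,\gamma_{2r+1}\in M_n$ be the usual anticommuting selfadjoint unitaries, whose product is a nonzero scalar. Let $E$ be their span. Its elements have trace zero, so its cones are trivial and $d$ is the norm.

Suppose $m^2\le2r$ and $x=\sum_jX_j\otimes\gamma_j\in M_m(E)_{sa}$. The $X_j$ are linearly dependent over $\mathbb R$. After a real orthogonal change of generators, we may assume $X_1=0$. Conjugation by $1\otimes\gamma_1$ then sends $x$ to $-x$, so $\nu(x)=\|x\|$. Thus $(G_m)$ holds for all $m\le\sqrt{2\log_2n}$.

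However, $E\subseteq M_n$ is not an embedding. Otherwise the ccp map $x\mapsto-x$ would have a ccp extension $\Phi:M_n\to M_n$. By the Schwarz inequality, $\Phi$ would be unital, with every $\gamma_j$ in its multiplicative domain. It would then send the nonzero scalar $\gamma_1\cdots\gamma_{2r+1}$ to its negative, which is impossible.

## References

[A1] W. Arveson, *The noncommutative Choquet boundary*, J. Amer. Math. Soc. 21 (2008).

[A2] W. Arveson, *The noncommutative Choquet boundary II: hyperrigidity*, Israel J. Math. 184 (2011).

[BKNW] D. P. Blecher, K. Kirkpatrick, M. Neal and W. Werner, *Ordered involutive operator spaces*, Positivity 11 (2007); arXiv:0704.3095.

[CKKP] A. Chatzinikolaou, E. T. A. Kakariadis, S.-J. Kim and I. A. Paraskevas, *On the embeddings of selfadjoint operator spaces*, arXiv:2510.24326.

[CS1] A. Connes and W. D. van Suijlekom, *Spectral truncations in noncommutative geometry and operator systems*, Comm. Math. Phys. 383 (2021).

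[CS2] A. Connes and W. D. van Suijlekom, *Tolerance relations and operator systems*, Acta Sci. Math. (Szeged) 88 (2022); arXiv:2111.02903.

[DK] K. R. Davidson and M. Kennedy, *The Choquet boundary of an operator system*, Duke Math. J. 164 (2015).

[DKP] J. A. Dessi, E. T. A. Kakariadis and I. A. Paraskevas, *On hyperrigidity and non-degenerate C\*-correspondences*, arXiv:2503.16618.

[DM] M. A. Dritschel and S. A. McCullough, *Boundary representations for families of representations of operator algebras and spaces*, J. Operator Theory 53 (2005).

[KKM] M. Kennedy, S.-J. Kim and N. Manor, *Nonunital operator systems and noncommutative convexity*, Int. Math. Res. Not. (2023).

[N] C.-K. Ng, *Operator subspaces of $\mathcal L(H)$ with induced matrix orderings*, Indiana Univ. Math. J. 60 (2011).

[R1] T. B. Russell, *Characterizations of ordered operator spaces*, arXiv:1608.00939.

[R2] T. B. Russell, *Characterizations of ordered self-adjoint operator spaces*, arXiv:1508.06272.

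[RR] M. Rosenblum and J. Rovnyak, *Hardy Classes and Operator Theory*, Oxford University Press, 1985, Chapter 6.

[W1] W. Werner, *Subspaces of $L(H)$ that are \*-invariant*, J. Funct. Anal. 193 (2002).

[W2] W. Werner, *Multipliers on matrix ordered operator spaces and some K-groups*, J. Funct. Anal. 206 (2004).
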